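\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\e{{\mathrm e}}
\def\eps{\varepsilon}
\def\BMO{\mathrm{BMO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[The Szeg\H{o} equation below the energy space]{Propagation of regularity for the cubic Szeg\H{o} equation below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic Szeg\H{o} equation on the circle,
$$i\partial_tu=\Pi(|u|^2u)\ ,$$
with data in $H^s$, $0<s<\frac12$. For data which also lie in $\BMO$, G\'erard and Koch proved that the solution keeps a Sobolev exponent which decays exponentially in time, and they asked whether this loss is optimal. We prove that it is not. On bounded subsets of $\BMO$, the flow is Lipschitz for the $L^2$ distance up to a subpolynomial factor, and every exponent below $s$ is kept for all time. Without the $\BMO$ assumption, we prove that the solution stays in $H^{s^2/20}$, with a polynomial bound in time, and that no such bound holds in $H^\sigma$ if $\sigma>s^2/(1-3s+4s^2)$. The proofs rest on a linear system found by H.~Xu for the $\alpha$--Szeg\H{o} equation.
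\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with rough solutions of the cubic Szeg\H{o} equation,
\begin{equation}\label{sz}
i\partial_tu=\Pi(|u|^2u)\ ,\quad z=\e^{ix}\in\mathbb S^1\ ,\ t\in\R\ ,
\end{equation}
where $\Pi$ is the orthogonal projector of $L^2(\mathbb S^1)$ onto the Hardy space $L^2_+$ of functions with non-negative frequencies. G\'erard and Grellier \cite{GG10} introduced \eqref{sz} as a model of non-dispersive Hamiltonian dynamics, and proved that it is globally well-posed in $H^s_+:=H^s\cap L^2_+$ for $s\ge\frac12$. The flow has since been extended to all of $L^2_+$. We ask how much regularity it propagates between $L^2_+$ and $H^{1/2}_+$.

Our estimates also hold for the $\alpha$--Szeg\H{o} equation of Xu \cite{Xu14,Xu15},
\begin{equation}\label{asz}
i\partial_tu=\Pi(|u|^2u)+\alpha b\ ,\qquad b:=(u|1)\ ,\ \alpha\in\R\ .
\end{equation}
Here $(\cdot|\cdot)$ and $\|\cdot\|$ are the scalar product and the norm of $L^2$ for the normalized measure. Data in $C^\infty_+:=C^\infty\cap L^2_+$ generate global smooth solutions of \eqref{asz}, and $\|u\|$ is conserved \cite{Xu14}.

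\subsection{Lax pair structure}
The Toeplitz operator and the shifted Hankel operator act on $L^2_+$ by
$$T_{|u|^2}f=\Pi(|u|^2f)\ ,\qquad K_uf=\Pi(\bar zu\bar f)\ .$$
The operator $K_u^2$ is $\C$--linear and non-negative. The Lax pair for $K_u$ was found in \cite{GG12} for $\alpha=0$, and Xu \cite{Xu14} showed that it persists for every $\alpha$. It gives
$$\frac d{dt}K_u^2=-i[T_{|u|^2},K_u^2]\ ,$$
so the spectrum of $K_u^2$ is conserved. The main idea of \cite{Xu15} is to apply functions of $K_u^2$ to the two vectors $u$ and $1$ together. Since $T_{|u|^2}1=K_u^21+\bar bu$, the resulting system is closed.

\begin{theorem}\cite[Remark 1.1 and Theorem 3.1]{Xu15}\label{thxu}
Let $u$ be a smooth solution of \eqref{asz}, and let $f$ be a bounded Borel function on the spectrum of $K_u^2$. Then $h=f(K_u^2)u$ and $w=f(K_u^2)1$ satisfy
\begin{equation}\label{xusys}
i\partial_th=T_{|u|^2}h+\alpha bw\ ,\qquad i\partial_tw=(T_{|u|^2}-K_u^2)w-\bar bh\ ,
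\end{equation}
and the quantity $(f(K_u^2)u|u)-\alpha(f(K_u^2)1|1)$ is conserved.
\end{theorem}

In \cite{Xu15}, this is used to study the growth of high Sobolev norms of rational solutions. We shall use it for rough solutions.

Let us recall what is known about \eqref{sz} below $H^{1/2}_+$. By the theorems of Nehari and Fefferman \cite{Peller}, the conserved quantity
$$\|u\|_*:=\|u\|+\|K_u\|_{L^2_+\to L^2_+}$$
is an equivalent norm on $\BMO_+:=\BMO\cap L^2_+$.

\begin{theorem}\cite{GK}\label{thgk}
Equation \eqref{sz} has a unique global flow on $\BMO_+$. On each bounded subset of $\BMO_+$, there is a constant $C$ such that
$$\|u(t)-v(t)\|\le C\|u_0-v_0\|^{\,\e^{-C|t|}}\ .$$
If moreover $u_0\in H^s$ with $0<s<\frac12$, then $u(t)\in H^{s(t)}$, where
$$s(t)=\frac{s\,\e^{-C|t|}}{1-2s+2s\,\e^{-C|t|}}\ .$$
\end{theorem}

G\'erard and Koch left open whether this exponential loss really occurs. It does occur for the two-dimensional Euler flow with bounded vorticity, by the work of Bahouri and Chemin \cite{BC}.

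\begin{theorem}\cite{GP}\label{thgp}
The flow of \eqref{sz} extends to a family of continuous maps $\Phi(t):L^2_+\to L^2_+$.
\end{theorem}

This theorem is based on the explicit formula of \cite{GG15}; see \cite{GLM} for a matrix version. Its proof is not quantitative. To our knowledge, it was not known whether $\Phi(t)u_0$ has any positive Sobolev regularity for a general $u_0\in H^s_+$, $0<s<\frac12$. In this range the flow is known not to be uniformly continuous \cite{GG10}, and similar results hold for the half-wave equation \cite{GTV,CP}.

\subsection{Main results}
We write $\langle t\rangle=1+|t|$. Firstly, we answer the question of G\'erard and Koch.

\begin{theorem}\label{thA}
Let $\alpha\in\R$ and $\beta\ge1$. There exists $C=C(\alpha,\beta)$ such that any two smooth solutions of \eqref{asz} with $\|u_0\|_*,\|v_0\|_*\le\beta$ satisfy, for all $t\in\R$,
\begin{equation}\label{lip}
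\|u(t)-v(t)\|\le C\,\delta\exp\Big(C\langle t\rangle^{1/3}|\log\delta|^{2/3}\Big)\ ,\qquad\delta:=\|u_0-v_0\|\ .
\end{equation}
Consequently the flow of \eqref{asz} extends to $\BMO_+$, where \eqref{lip} still holds.
\end{theorem}

\begin{corollary}\label{corA}
Let $u_0\in\BMO_+\cap H^s$ with $0<s<\frac12$. For every $\sigma<s$ and every $t\in\R$, we have $u(t)\in H^\sigma$, and
$$\|u(t)\|_{H^\sigma}\le C\e^{C|t|}\ ,$$
with $C$ independent of $t$.
\end{corollary}

Secondly, we remove the $\BMO$ assumption, so that the Lax operator may be unbounded.

\begin{theorem}\label{thB}
Let $\alpha\in\R$, $\beta\ge1$, $0<s<\frac12$ and $0<\sigma<\frac{s^2}{7+25s}$. There exists $C$ such that every smooth solution of \eqref{asz} with $\|u_0\|_{H^s}\le\beta$ satisfies
$$\|u(t)\|_{H^\sigma}\le C\langle t\rangle^C\,\e^{C\sqrt{|\alpha|}\,|t|}\ ,\quad t\in\R\ .$$
In particular, the Szeg\H{o} flow $\Phi(t)$ maps $H^s_+$ continuously into $H^{s^2/20}_+$, with a bound which is polynomial in time.
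\end{theorem}

Thirdly, a loss of derivatives cannot be avoided in Theorem~\ref{thB}.

\begin{theorem}\label{thC}
Let $0<s<\frac12$, $t>0$ and $\sigma>\frac{s^2}{1-3s+4s^2}$. There exist rational functions $u_{0,n}\in C^\infty_+$ such that
$$\|u_{0,n}\|_{H^s}\to0\ ,\qquad\|\Phi(t)u_{0,n}\|_{H^\sigma}\to\infty\ .$$
\end{theorem}

\begin{remark}\mbox{}\\
\noindent{\bf 1.} The threshold in Theorem~\ref{thC} is smaller than $s$, and it is at most $\frac{16}7s^2$. Hence the supremum of the exponents $\sigma$ for which $\Phi(t)$ is bounded from balls of $H^s_+$ to $H^\sigma_+$ is comparable to $s^2$. We do not determine its exact value.

\noindent{\bf 2.} Estimate \eqref{lip} keeps two solutions close up to times of order $|\log\delta|$, while Theorem~\ref{thgk} does so up to times of order $\log|\log\delta|$. The time scale $|\log\delta|$ is optimal, see Proposition~\ref{time}.

\noindent{\bf 3.} The main step is to take for $f$ a resolvent in \eqref{xusys}. The Toeplitz operator can then be eliminated, and \eqref{xusys} becomes an ordinary differential equation at each point of the circle. This leads to an exact pointwise formula for the difference of two solutions (Proposition~\ref{diff}), which replaces the energy estimate.

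\noindent{\bf 4.} Several ingredients are classical. The matrix $M_u$ below is a version of the matrix of Adamyan, Arov and Krein \cite{AAK}. The matrix $\mathcal A_u$ is gauge equivalent to the spectral problem of Kaup and Newell \cite{KN}, with time as the variable. The splitting into an entire factor and a factor holomorphic at infinity comes from the loop group approach to integrable systems \cite{SW}. Resolvents were used as better unknowns at low regularity by Killip and Vi\c{s}an \cite{KV}. Theorem~\ref{thC} uses the composition with inner functions from \cite[Section 6]{Xu15}.
\end{remark}

\subsection{Organization of this paper}
In section 2, we build a $2\times2$ matrix from the resolvent of $K_u^2$. In section 3, we compute its evolution and compare two solutions. In section 4, we prove Theorem~\ref{thA} and its corollary. In section 5, we prove Theorem~\ref{thB}, and in section 6, Theorem~\ref{thC}. The last section lists the questions which remain open.

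\section{Resolvent analysis of the operator $K_u$}
Let $u\in C^\infty_+$ and $\Pi_-:=\mathrm I-\Pi$. It is convenient to use the linear Hankel operator $\Gamma=\Gamma_u$ and its adjoint,
$$\Gamma f=\Pi_-(\bar uf)\ ,\ f\in L^2_+\ ,\qquad\Gamma^*g=\Pi(ug)\ ,\ g\in\Pi_-L^2\ .$$
Both map $L^2$ functions continuously to smooth functions. Since $\Gamma f=\bar z\,\overline{K_uf}$, we have $K_u^2=\Gamma^*\Gamma$. Writing $\bar uf=\Gamma f+\Pi(\bar uf)$, multiplying by $u$ and projecting, we get
\begin{equation}\label{loc1}
T_{|u|^2}f=K_u^2f+|u|^2f-u\,\Gamma f\ ,\quad f\in L^2_+\ .
\end{equation}
Similarly, $\Pi(|u|^2g)=\Pi(\bar u\,\Pi(ug))$ for every $g\in L^2$, hence
\begin{equation}\label{loc2}
\Pi_-(|u|^2g)=|u|^2g-\bar u\,\Pi(ug)+\Gamma\Pi(ug)\ .
\end{equation}

\begin{definition}
Let $I_u:=[0,\|K_u\|^2]$. For $\lambda\in\C\setminus I_u$, we set
\begin{align*}
w&=\lambda(\lambda-K_u^2)^{-1}1\ ,&h&=\lambda(\lambda-K_u^2)^{-1}u\ ,\\
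\tilde w&=\lambda^{-1}\Gamma w\ ,&\tilde h&=1+\lambda^{-1}\Gamma h\ ,
\end{align*}
and we define the resolvent matrix
$$M_u(x,\lambda)=\begin{pmatrix}w&h\\ \tilde w&\tilde h\end{pmatrix}\ .$$
\end{definition}

The relations $K_u^2w=\lambda(w-1)$ and $K_u^2h=\lambda(h-u)$ read
\begin{equation}\label{rel}
\Pi(u\tilde w)=w-1\ ,\qquad\Pi(u\tilde h)=h\ .
\end{equation}
Therefore $M_u$ is smooth in $x$ and holomorphic in $\lambda$. As $\lambda\to\infty$, we have $w\to1$ and $h\to u$, uniformly in $x$.

\begin{lemma}\label{alg}
We have $\det M_u=1$. Moreover, if $\lambda=-\rho<0$, then
$$\|h\|_{L^\infty}^2\le\rho+\|u\|^2\ .$$
\end{lemma}

\begin{proof}
From $\Gamma f=\bar uf-\Pi(\bar uf)$,
$$\lambda\det M_u=\lambda w-w\,\Pi(\bar uh)+h\,\Pi(\bar uw)\in L^2_+\ .$$
On the other hand, by \eqref{rel},
$$\det M_u=\tilde h-\tilde h\,\Pi_-(u\tilde w)+\tilde w\,\Pi_-(u\tilde h)\in1+\Pi_-L^2\ .$$
Thus $\det M_u=1$.

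Now let $\lambda=-\rho$, and denote by $\equiv$ equality modulo functions with non-positive frequencies. By \eqref{rel}, $|h|^2\equiv u\bar h\tilde h$. Also $u\bar h\equiv\overline{\Gamma h}\equiv-\rho\overline{\tilde h}$. Hence $|h|^2+\rho|\tilde h|^2\equiv0$. This function is real, so it is constant, and equal to
$$\|h\|^2+\rho+\rho^{-1}\|\Gamma h\|^2=\rho+(u|h)\le\rho+\|u\|^2\ .\qedhere$$
\end{proof}

\section{Evolution of the resolvent matrix}
\subsection{A pointwise system}
Given a smooth solution $u$ of \eqref{asz}, we set
$$\mathcal A_u=\begin{pmatrix}\lambda+|u|^2&-\lambda u\\ \bar u&-|u|^2\end{pmatrix}\ ,\qquad
\mathcal B_u=\begin{pmatrix}\lambda&-\alpha b\\ \bar b&0\end{pmatrix}\ .$$
Notice that $\mathcal B_u$ does not depend on $x$.

\begin{proposition}\label{evol}
For every $x$ and every $\lambda\notin I_{u_0}$,
$$i\partial_tM_u=\mathcal A_uM_u-M_u\mathcal B_u\ .$$
\end{proposition}

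\begin{proof}
Inserting \eqref{loc1} into Xu's system \eqref{xusys}, we obtain
\begin{equation}\label{row}
\begin{split}
i\partial_th-|u|^2h&=\lambda h-\lambda u\tilde h+\alpha bw\ ,\\
i\partial_tw-|u|^2w&=-\lambda u\tilde w-\bar bh\ .
\end{split}
\end{equation}
This is the first row of the identity.

By \eqref{asz}, $i\partial_t\bar u+|u|^2\bar u\in L^2_+$. Thus, for every differentiable curve $f(t)$ in $L^2_+$,
$$i\partial_t(\Gamma f)=\Gamma\big(i\partial_tf-|u|^2f\big)\ ,$$
where on the right-hand side $\Gamma$ stands for $\Pi_-(\bar u\,\cdot)$ acting on $L^2$. We apply this to $f=h$ and $f=w$, and use \eqref{row}, \eqref{loc2}, \eqref{rel} and $\Gamma1=\bar u-\bar b$. We get
\begin{align*}
i\partial_t\tilde h&=\Gamma h-\Pi_-(|u|^2\tilde h)+\alpha b\tilde w=\bar uh-|u|^2\tilde h+\alpha b\tilde w\ ,\\
i\partial_t\tilde w&=-\Pi_-(|u|^2\tilde w)-\bar b(\tilde h-1)=\bar uw-|u|^2\tilde w-\lambda\tilde w-\bar b\tilde h\ .
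\end{align*}
This is the second row.
\end{proof}

Define $\mathcal T_u(t,x,\lambda)$ and $E_u(t,\lambda)$ by
$$i\partial_t\mathcal T_u=\mathcal A_u\mathcal T_u\ ,\qquad\partial_tE_u=iE_u\mathcal B_u\ ,\qquad\mathcal T_u(0)=E_u(0)=\mathrm I\ .$$
These matrices are invertible and entire in $\lambda$. By Proposition~\ref{evol},
\begin{equation}\label{fact}
M_u(t)=\mathcal T_u(t)\,M_u(0)\,E_u(t)\ .
\end{equation}

\subsection{Comparison of two solutions}
The factor $\mathcal T_u$ depends on the values of $u$ at the point $x$, which we cannot bound. The point of the next formula is that this factor disappears, because it is entire.

\begin{proposition}\label{diff}
Let $u,v$ be smooth solutions of \eqref{asz}. Let $\mathcal C$ be a positively oriented Jordan curve enclosing $I_{u_0}\cup I_{v_0}$, and let $\varphi$ be holomorphic on and inside $\mathcal C$. Then, at every $(t,x)$,
\begin{multline}\label{main}
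\frac1{2\pi i}\oint_{\mathcal C}(h_uw_v-w_uh_v)(t)\,\varphi\,\frac{d\lambda}\lambda\\
=\frac1{2\pi i}\oint_{\mathcal C}\Big[M_u(t)(D_1+D_2)M_v(t)^{-1}\Big]_{12}\varphi\,\frac{d\lambda}\lambda\ ,
\end{multline}
where
\begin{align*}
D_1&=E_u(t)^{-1}M_u(0)^{-1}\big(M_u(0)-M_v(0)\big)E_v(t)\ ,\\
D_2&=i\int_0^tE_u(t)^{-1}E_u(\tau)\,(\mathcal B_u-\mathcal B_v)(\tau)\,E_v(\tau)^{-1}E_v(t)\,d\tau\ .
\end{align*}
If $\varphi=1$, the left-hand side of \eqref{main} equals $u(t,x)-v(t,x)$.
\end{proposition}

\begin{proof}
Differentiating $E_u(\tau)E_v(\tau)^{-1}$, we find $D_2=\mathrm I-E_u(t)^{-1}E_v(t)$. Hence \eqref{fact} gives
$$M_u(t)M_v(t)^{-1}=\mathcal T_u(t)\mathcal T_v(t)^{-1}+M_u(t)(D_1+D_2)M_v(t)^{-1}\ .$$
By Lemma~\ref{alg}, the $(1,2)$ entry of the left-hand side is $h_uw_v-w_uh_v$. At $\lambda=0$, the matrices $\mathcal A_u$ and $\mathcal A_v$ are lower triangular, and so is $\mathcal T_u\mathcal T_v^{-1}$. Therefore $\lambda^{-1}[\mathcal T_u\mathcal T_v^{-1}]_{12}$ is entire, and \eqref{main} follows from Cauchy's theorem. For the last statement, observe that $h_uw_v-w_uh_v$ is holomorphic outside $\mathcal C$ and tends to $u-v$ at infinity.
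\end{proof}

Since $\det M_u=1$, the matrices $M_u$ and $M_u^{-1}$ have the same entries up to sign and order. We use this below without further comment.

\section{Stability for the case of $\BMO$ data}
In this section, $\mathcal C$ is a large circle, on which $M_u$ belongs to $L^p$ for a large $p$. The constants depend only on $\alpha$ and $\beta$.

\begin{proposition}\label{holder}
Under the assumptions of Theorem~\ref{thA}, for every $p\ge16$,
\begin{equation}\label{hp}
\|u(t)-v(t)\|\le\e^{Cp^2\langle t\rangle}\,\delta^{1-16/p}\ .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\delta\le1$. We treat $t\ge0$, the other case being identical. At each time, Nehari's theorem \cite{Peller} provides $\psi\in L^\infty$ with $\|\psi\|_{L^\infty}=\|K_u\|\le\beta$ and $\hat\psi(n)=\hat u(n)$ for $n\ge1$. Then
$$\Gamma f=\Pi_-(\bar\psi f)\ ,\qquad\Gamma^*g=\Pi(\psi g)\ .$$
By M.~Riesz's theorem, the norm of $\Pi$ on $L^q$ is $O(p)$ for $\frac43\le q\le p$. So there is an absolute constant $C_0\ge1$ such that $\|u\|_{L^p}$, and the norms of $\Gamma$ and $\Gamma^*$ for these $L^q$ norms, are at most $C_0p\beta$. The same holds for $v$.

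Let $\mathcal C$ be the circle $|\lambda|=2(C_0p\beta)^2$. By a Neumann series, $\lambda(\lambda-K_u^2)^{-1}$ has norm at most $2$ for the same $L^q$ norms. Consequently, on $\mathcal C$ and at all times,
\begin{equation}\label{Mp}
\|M_u\|_{L^p}+\|M_v\|_{L^p}\le Cp\ .
\end{equation}

Now fix $q$ by $\frac1q=\frac12+\frac1p$. At time $0$, the operators $\Gamma_u-\Gamma_v$ and $\Gamma_u^*-\Gamma_v^*$ have norm $O(\delta)$ from $L^p$ to $L^q$, by H\"older's inequality. Thus $K_u^2-K_v^2$ has norm $O(p\delta)$ from $L^p$ to $L^q$. The resolvent identity reads
\begin{align*}
w_u-w_v&=(\lambda-K_u^2)^{-1}(K_u^2-K_v^2)w_v\ ,\\
h_u-h_v&=(\lambda-K_u^2)^{-1}\big(\lambda(u-v)+(K_u^2-K_v^2)h_v\big)\ .
\end{align*}
Together with the definition of the second row, it gives
\begin{equation}\label{Mq}
\|M_u(0)-M_v(0)\|_{L^q}\le C\delta\ .
\end{equation}

On $\mathcal C$ we have $|\mathcal B_u|\le Cp^2$, hence $|E_u(\tau)^{-1}E_u(\tau')|\le\e^{Cp^2|\tau-\tau'|}$, and likewise for $v$. Let $\frac1r=\frac12+\frac4p$ and $y(t)=\|u(t)-v(t)\|_{L^r}$. Then $|\mathcal B_u-\mathcal B_v|\le Cy$. We use \eqref{main} with $\varphi=1$, then H\"older's inequality, \eqref{Mp} and \eqref{Mq}. This yields
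$$y(t)\le Cp^3\e^{Cp^2t}\delta+Cp^2\int_0^t\e^{Cp^2(t-\tau)}y(\tau)\,d\tau\ .$$
By Gronwall's lemma, $y(t)\le\e^{C'p^2\langle t\rangle}\delta$. Finally, $u$ and $v$ are bounded in $L^4$, and
$$\|u-v\|\le\|u-v\|_{L^r}^\theta\|u-v\|_{L^4}^{1-\theta}\ ,\qquad\theta=\frac p{p+16}\ge1-\frac{16}p\ .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
We may assume $0<\delta<1$. Set $Y=|\log\delta|$. If $Y\ge\langle t\rangle$, we choose $p=16(Y/\langle t\rangle)^{1/3}$ in \eqref{hp}. If $Y\le\langle t\rangle$, we write $\|u(t)-v(t)\|\le2\beta\delta\,\e^Y$ and use $Y\le\langle t\rangle^{1/3}Y^{2/3}$. This proves \eqref{lip}.

Let $u_0\in\BMO_+$. Its Fej\'er means converge in $L^2$. They are averages of translates of $u_0$, so their norms $\|\cdot\|_*$ do not exceed $\|u_0\|_*$. By \eqref{lip}, the corresponding solutions converge in $L^2$, locally uniformly in time. They are bounded in every $L^p$, $p<\infty$, so the limit solves \eqref{asz}. Estimates \eqref{lip} and \eqref{hp} pass to the limit. For $\alpha=0$, this limit is the solution of Theorems~\ref{thgk} and~\ref{thgp}.
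\end{proof}

Set $\Delta_af(x)=f(x)-f(x+a)$. We recall two elementary facts. For $0\le s\le1$, we have $\|\Delta_af\|\le C|a|^s\|f\|_{H^s}$. Conversely, if $\|\Delta_af\|\le A|a|^\gamma$ for $|a|\le1$, then $\|f\|_{H^\sigma}\le C(\|f\|+A)$ for every $\sigma<\gamma$.

\begin{proof}[Proof of Corollary~\ref{corA}]
Choose $p$ such that $s(1-16/p)>\sigma$, and apply \eqref{hp} to the solution $v(t,x)=u(t,x+a)$.
\end{proof}

We close this section by showing that the time scale in \eqref{lip} cannot be improved.

\begin{proposition}\label{time}
There exist $u_0$ and a sequence $v_{0,N}$, bounded in $\BMO_+$, with $\delta_N:=\|u_0-v_{0,N}\|\to0$, and times $|t_N|\le C|\log\delta_N|$, such that
$$\|\Phi(t_N)u_0-\Phi(t_N)v_{0,N}\|\ge C^{-1}|\log\delta_N|^{-1/2}\ .$$
\end{proposition}

\begin{proof}
Let $u_0=\sum_{n\ge0}\frac{z^n}{n+1}$ and $v_{0,N}(z)=u_0(rz)$ with $r=1-\frac1N$. Then $\delta_N\simeq N^{-1/2}$. Denote by $u$ and $v$ the two solutions. If a datum has a real Hankel matrix $\mathcal H$, the formula of \cite{GG15,GP} says that the mean value of the solution is $(\e^{-it\mathcal H^2}\mathcal H1|1)$.

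For $u_0$, $\mathcal H$ is the Hilbert matrix. By Rosenblum's diagonalization \cite{Ro}, its spectral measure for the vector $1$ is $\frac2{\pi^2}\operatorname{arcosh}(\pi/\kappa)\,d\kappa$ on $(0,\pi)$. So $(u(t)|1)$ is the Fourier transform of a square integrable function of $\kappa^2$, and
$$C_1:=\int_\R|(u(t)|1)|^2\,dt<\infty\ .$$

For $v_{0,N}$, the matrix $\big(r^{j+k}/(j+k+1)\big)$ is positive. Its norm is at most $\pi$, and its trace is at most $2\log N$ for $N$ large. Denote its eigenvalues by $\kappa_j$ and its normalized eigenvectors by $e_j$. Then
$$(v(t)|1)=\sum_jm_j\e^{-it\kappa_j^2}\ ,\quad m_j=\kappa_j|(1|e_j)|^2\ ,\quad\sum_jm_j=1\ .$$
The indices with $\kappa_j<\frac12$ contribute at most $\frac12$ to the last sum, and there are at most $n:=4\log N$ other indices. Hence $\sum m_j^2\ge\frac1{4n}$. Since the Fej\'er kernel is non-negative,
$$\int_{-T}^T\Big(1-\frac{|t|}T\Big)|(v(t)|1)|^2\,dt\ge\frac T{4n}\ .$$
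For $T=16C_1n$, the norm of $(u(t)-v(t)|1)$ in $L^2(-T,T)$ is therefore at least $\sqrt{C_1}$. The proposition follows.
\end{proof}

\section{Regularity for the case of $H^s$ data}
In this section, $u$ is a smooth solution of \eqref{asz} with $\|u_0\|_{H^s}\le\beta$, $0<s<\frac12$. The implicit constants depend only on $\alpha,\beta,s$. In particular they do not depend on $\|K_u\|$. We shall apply Proposition~\ref{diff} to $u$ and a translate of $u$, with a contour close to the spectrum, and with a function $\varphi$ which cuts off the large eigenvalues. The first lemma controls what is cut off.

\begin{lemma}\label{tail}
For $\lambda=-\rho\le-1$ and every $t\in\R$,
$$\|h-u\|\lesssim\rho^{-s}\ ,\qquad\|w-1\|\lesssim\rho^{-1/2}\ .$$
\end{lemma}

\begin{proof}
For every $g\in L^2_+$, the spectral theorem gives
\begin{equation}\label{st}
\|K_u^2(\rho+K_u^2)^{-1}g\|\le\min\big(\|g\|,\rho^{-1/2}\|\Gamma g\|\big)\ .
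\end{equation}
Taking $g=1$, we get the second estimate.

At time $0$, let $g$ be the part of $u_0$ with frequencies at most $\rho$. Then $\|u_0-g\|\lesssim\rho^{-s}$, and $\|\Gamma g\|\le\|u_0\|\,\|g\|_{L^\infty}\lesssim\rho^{1/2-s}$. Applying \eqref{st} to $u_0-g$ and to $g$, we get the first estimate at $t=0$.

By Theorem~\ref{thxu} with $f(\mu)=\mu^2/(\rho+\mu)^2$, the quantity
$$\|h-u\|^2-\alpha\|w-1\|^2$$
is conserved. This gives the first estimate at every time.
\end{proof}

Fix $t$, and set
$$d=\langle t\rangle^{-1}\ ,\qquad I=I_{u_0}\ ,\qquad\mathcal C=\{\lambda:\operatorname{dist}(\lambda,I)=d\}\ .$$

\begin{lemma}\label{near}
If $\operatorname{dist}(\lambda,I)\ge d/2$, then for all $\tau\in\R$ and $|a|\le1$,
$$\|M_u(\tau,\cdot,\lambda)\|\lesssim d^{-1}\langle\lambda\rangle\ ,\qquad\|\Delta_aM_u(0,\cdot,\lambda)\|_{L^1}\lesssim d^{-1}\langle\lambda\rangle^{1/2}|a|^s\ .$$
\end{lemma}

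\begin{proof}
For $\mu\in I$ we have $|\lambda-\mu|^{-1}\le2/d$ and $\sqrt\mu\,|\lambda-\mu|^{-1}\lesssim\langle\lambda\rangle^{1/2}/d$. Therefore
\begin{equation}\label{four}
\|\lambda^{-1}w\|+\|\lambda^{-1}h\|\lesssim d^{-1}\ ,\qquad\|\tilde w\|+\|\tilde h\|\lesssim d^{-1}\langle\lambda\rangle^{1/2}\ ,
\end{equation}
which implies the first estimate. For the second one, we claim that at time $0$,
\begin{equation}\label{smooth}
\|\Delta_a\Gamma f\|_{L^1}\lesssim|a|^s\|f\|\ ,\qquad\|\Delta_a\Gamma^*g\|_{L^1}\lesssim|a|^s\|g\|\ .
\end{equation}
Indeed, the Fourier coefficient of order $-n$ of $\Gamma f$ only involves the $\hat u_0(m)$ with $m\ge n$. Let $P_N$ be a smooth dyadic block supported in the frequencies $[-2N,-N/2]$, and let $u^N$ be the part of $u_0$ with frequencies at least $N/2$. Then
$$\|P_N\Gamma f\|_{L^1}=\|P_N(\overline{u^N}f)\|_{L^1}\lesssim N^{-s}\|f\|\ .$$
By Bernstein's inequality, applying $\Delta_a$ multiplies this bound by at most $C\min(1,N|a|)$. Summing over dyadic $N$, we get the first half of \eqref{smooth}. The second half is proved in the same way, since $\Delta_a$ annihilates constants.

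It remains to apply \eqref{smooth} and \eqref{four} to
$$w=1+\Gamma^*\tilde w\ ,\quad h=u_0+\Gamma^*(\tilde h-1)\ ,\quad\tilde w=\Gamma(\lambda^{-1}w)\ ,\quad\tilde h=1+\Gamma(\lambda^{-1}h)\ .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
We denote by $\mathcal K$ any quantity of the form $C\langle t\rangle^C\e^{C\sqrt{|\alpha|}|t|}$. Let $v(t,x)=u(t,x+a)$. Then $M_v(t,x)=M_u(t,x+a)$. Since $u$ and $v$ have the same mean value, $E_u=E_v$ and $D_2=0$.

For $R\ge4$, we choose
$$\varphi(\lambda)=\prod_{j=1}^7\Big(1+\frac\lambda{jR}\Big)^{-1}=\sum_{j=1}^7c_j\Big(1+\frac\lambda{jR}\Big)^{-1}\ .$$
The $c_j$ are absolute constants, and $\sum c_j=\varphi(0)=1$. Let $Z(x)$ be the common value of the two sides of \eqref{main}.

\medskip
\noindent$\bullet$ {\it The left-hand side.} Computing the residues outside $\mathcal C$, we get
$$Z=\sum_{j=1}^7c_j\Big[(h_u-h_v)+h_u(w_v-1)-(w_u-1)h_v\Big]_{\lambda=-jR}\ .$$
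For $\lambda<0$ we have $\|h\|\le\|u\|$. Thus Lemma~\ref{tail} gives
\begin{equation}\label{split}
\Delta_au(t)=Z+Z_1+Z_2\ ,\qquad\|Z_1\|\lesssim R^{-s}\ ,\quad\|Z_2\|_{L^1}\lesssim R^{-1/2}\ .
\end{equation}

\medskip
\noindent$\bullet$ {\it The right-hand side.} Conjugate $\mathcal B_u$ by $\operatorname{diag}(1,\eta)$, with $\eta=\sqrt{|\alpha|}+d$. Its off-diagonal entries become $O(\eta)$. Since $|\mathrm{Im}\,\lambda|\le d$ on $\mathcal C$, we infer
$$|E_u(t,\lambda)^{\pm1}|\le\mathcal K\ ,\quad\lambda\in\mathcal C\ .$$
Let $\omega(\lambda)=(1+|\lambda|/R)^{-1}$, so that $|\varphi|\lesssim\omega^7$ on $\mathcal C$. Set
$$G(\tau,x)=\sup_{\lambda\in\mathcal C}\omega^2|M_u(\tau,x,\lambda)|\ ,\qquad
F(x)=\int_{\mathcal C}\omega\,|\Delta_aM_u(0,x,\lambda)|\,\frac{|d\lambda|}{|\lambda|}\ .$$
Then \eqref{main} implies
\begin{equation}\label{point}
|Z(x)|\le\mathcal K\,G(t,x)\,G(0,x)\,G(t,x+a)\,F(x)\ .
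\end{equation}
To estimate $G$, we use the mean value inequality on discs of radius $d/2$ centered on $\mathcal C$, and then Lemma~\ref{near}. With $dL$ the Lebesgue measure on $\C$,
$$\|G(\tau)\|^2\lesssim d^{-4}\int_{\operatorname{dist}(\lambda,\mathcal C)\le d/2}\omega^4\langle\lambda\rangle^2\,dL(\lambda)\lesssim d^{-3}R^3\ .$$
Lemma~\ref{near} also gives $\|F\|_{L^1}\lesssim d^{-2}R^{1/2}|a|^s$. By H\"older's inequality in \eqref{point},
\begin{equation}\label{Z}
\int_{\mathbb S^1}|Z|^{2/5}\,dx\le\mathcal K\big(R^{9/2}R^{1/2}|a|^s\big)^{2/5}=\mathcal KR^2|a|^{2s/5}\ .
\end{equation}

\medskip
\noindent$\bullet$ {\it Back to $L^2$.} Let $\rho\ge4$ and $R=\rho^{1+4s}$. Let $f$ be the function $\Delta_ah$, taken at time $t$ and at $\lambda=-\rho$. By Lemmas~\ref{alg} and~\ref{tail},
$$\|f\|_{L^\infty}\lesssim\rho^{1/2}\ ,\qquad\|\Delta_au(t)-f\|\lesssim\rho^{-s}\ .$$
By \eqref{split}, $f=Z+Z_1'+Z_2$ with $\|Z_1'\|\lesssim\rho^{-s}$. At each point, one of these three terms has modulus at least $|f|/3$. Hence
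$$|f|^2\lesssim\rho^{4/5}|Z|^{2/5}+|Z_1'|^2+\rho^{1/2}|Z_2|\ .$$
We integrate, and use \eqref{split} and \eqref{Z}:
$$\|\Delta_au(t)\|^2\lesssim\rho^{-2s}+\mathcal K\rho^{\frac{14}5+8s}|a|^{2s/5}\ .$$
For $0<|a|\le1$, the choice $\rho=4|a|^{-s/(7+25s)}$ gives
$$\|\Delta_au(t)\|\le\mathcal K\,|a|^{s^2/(7+25s)}\ .$$
This proves the estimate for smooth solutions.

For $\alpha=0$, the estimate extends to all of $H^s_+$ by density and Theorem~\ref{thgp}. Since $7+25s<20$, the continuity of $\Phi(t)$ from $H^s_+$ to $H^{s^2/20}_+$ follows by interpolation with its continuity in $L^2_+$.
\end{proof}

\section{Loss of derivatives}
In this section $\alpha=0$. We use the following symmetry.

\begin{lemma}\cite[Lemma 6.1]{Xu15}\label{comp}
Let $U$ be a smooth solution of \eqref{sz}, and let $\Theta$ be a finite Blaschke product with $\Theta(0)=0$. Then $U(t,\Theta(z))$ is a solution of \eqref{sz}.
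\end{lemma}

Composition with $\Theta$ preserves the $L^2$ norm. It multiplies $\sum n|\hat U(n)|^2$, which is the Dirichlet integral on the disc, by the degree of $\Theta$. We apply it to the traveling wave \cite{GG10}
$$U(t,z)=\frac{A\eps\,\e^{-iA^2t}}{1-p\,\e^{-iQt}z}\ ,\qquad p=\sqrt{1-\eps}\ ,\quad Q=\|U\|^2=A^2\eps\ .$$
This is a bump of height $\simeq A$ and width $\simeq\eps$, which moves with speed $Q$. We choose $\Theta$ so that the bump is almost unchanged at time $0$, but is broken into many small pieces at time $t$.

\begin{proof}[Proof of Theorem~\ref{thC}]
We may assume $\sigma\le1$. It is enough to find data which are bounded in $H^s$ and tend to $0$ in $L^2$. Indeed, we can then apply the result with a slightly larger $s$, and interpolate.

Let $\eps\to0$, and set
$$A=\eps^{s-\frac12}\ ,\quad\vartheta=Qt=t\eps^{2s}\ ,\quad m=\frac{\eps^2}{\vartheta^2}\ ,\quad N=\big\lceil\eps^{-(1-2s)^2/s}\big\rceil\ ,\quad\ell=\frac\eps N\ .$$
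Then $\vartheta\to0$, $\eps/\vartheta\to0$ and $N\to\infty$. We define $\Theta$ through its Clark measure \cite{Clark}. With $\zeta_j=\e^{i(\vartheta+j\ell)}$, let
$$\frac{1+\Theta(z)}{1-\Theta(z)}=(1-m)\frac{1+z}{1-z}+\frac m{2N+1}\sum_{|j|\le N}\frac{\zeta_j+z}{\zeta_j-z}\ .$$
The right-hand side has positive real part in the disc, is purely imaginary on the circle, and equals $1$ at $0$. So $\Theta$ is a Blaschke product of degree $2N+2$ with $\Theta(0)=0$. By Lemma~\ref{comp}, $u=U\circ\Theta$ is a rational solution, and $\|u_0\|=\eps^s\to0$.

\medskip
\noindent$\bullet$ {\it The norm at time $0$.} At $z=p$, the right-hand side above equals $\frac{1+p}{1-p}(1+\eta)$ with $|\eta|\le2m$. Since $U_0$ is a multiple of the reproducing kernel at $p$,
$$(u_0|U_0)=\frac{Q\eps}{1-p\Theta(p)}=Q\Big(1+\frac{p\eta}{2+\eta}\Big)\ .$$
Therefore $\|u_0-U_0\|^2\lesssim Qm\simeq\eps^{2-2s}$. Moreover,
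$$\|u_0-U_0\|_{H^{1/2}}^2\lesssim NA^2\simeq\eps^{-(1-s)(1-2s)/s}\ .$$
By interpolation, $\|u_0-U_0\|_{H^s}\lesssim1$. Since $\|U_0\|_{H^s}\lesssim A\eps^{1/2-s}=1$, the datum $u_0$ is bounded in $H^s$.

\medskip
\noindent$\bullet$ {\it The norm at time $t$.} On the circle, $\frac{1+\Theta}{1-\Theta}=ig(x)$, where
$$g(x)=(1-m)\cot\frac x2+\frac m{2N+1}\sum_{|j|\le N}\cot\frac{x-\vartheta-j\ell}2\ .$$
Let $x=\vartheta+y$ with $|y|\le\eps/2$, and let $g_*=\cot\frac\vartheta2\simeq\vartheta^{-1}$. We have
$$\sum_{|j|\le N}\frac1{y-j\ell}=\frac1\ell\Big(\pi\cot\frac{\pi y}\ell+O(1)\Big)\ ,$$
and consequently
$$g(x)-g_*=\frac\eps{\vartheta^2}\Big(\frac{2N\pi}{2N+1}\cot\frac{\pi y}\ell+O(1)\Big)\ .$$
On the other hand,
$$|\Theta-\e^{i\vartheta}|=\frac{2|g-g_*|}{\sqrt{(1+g^2)(1+g_*^2)}}\simeq\min\big(\vartheta^2|g-g_*|,\vartheta\big)\ ,$$
and
$$|u(t,x)|\simeq\frac{A\eps}{\eps+|\Theta-\e^{i\vartheta}|}\ .$$
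Assume $|y|\le\eps/4$ and $\operatorname{dist}(y/\ell,\Z)\le\kappa$, where $\kappa>0$ is small. The last three formulae give
$$|u(t,x)|\le CA\Big(\kappa+\frac\eps\vartheta\Big)\ ,\qquad\Big|u\Big(t,x+\frac\ell2\Big)\Big|\ge\frac AC\ ,$$
with $C$ independent of $\kappa$. We fix $\kappa$ small enough. Then $|\Delta_{\ell/2}u(t)|\gtrsim A$ on a set of measure $\gtrsim\eps$. Since $\ell\simeq\eps^{(1-3s+4s^2)/s}$, we conclude that
$$\|u(t)\|_{H^\sigma}\gtrsim\ell^{-\sigma}A\sqrt\eps\simeq\eps^{\,s-\sigma(1-3s+4s^2)/s}\to\infty\ .\qedhere$$
\end{proof}

\section{Perspectives}
Corollary~\ref{corA} does not include the endpoint $\sigma=s$. It remains to decide whether $\BMO_+\cap H^s$ itself is invariant, and to find the best modulus of continuity in \eqref{lip} at a fixed time.

For general data in $H^s_+$, there is a gap between the exponents of Theorems~\ref{thB} and~\ref{thC}. In particular, we do not know whether the optimal exponent tends to $\frac12$ as $s\to\frac12$. Also, Theorem~\ref{thC} excludes an estimate, but it does not exhibit a single datum in $H^s_+$ whose solution leaves $H^\sigma$.

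Finally, Theorem~\ref{thB} gives compactness for the $\alpha$--Szeg\H{o} equation with rough data. A natural next question is whether its flow extends continuously to $L^2_+$ when $\alpha\ne0$.

\end{document}
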